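\documentclass[12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=false]{hyperref}
\addtokomafont{section}{\rmfamily}
\addtokomafont{subsection}{\rmfamily}
\usepackage{parskip}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
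\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Herm}{\mathfrak{H}}
\newcommand{\Eop}{\mathcal{E}}
\newcommand{\quadric}{\mathscr{Q}}
\newcommand{\Ltwo}[2]{\big(#1,#2\big)_{L^2}}

\title{\rmfamily Killing tensors and Einstein deformations of
$\SU(n)/\SO(n)$ and $\SU(2n)/\Sp(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Hall, Schwahn and Semmelmann which
determines the infinitesimal Einstein deformations of $\SU(n)/\SO(n)$ and
$\SU(2n)/\Sp(n)$ that are integrable to second order, and which shows that
$\SU(n)/\SO(n)$ is rigid for odd $n$. The deformations are Killing tensors.
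This reduces Koiso's obstruction to a single integral, with a coefficient
whose sign is fixed by a sum of squares. No constant has to be evaluated, and
one argument covers both families.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Overview and main results}

An Einstein metric is \emph{rigid} if it represents an isolated point of the
moduli space. By the work of Koiso \cite{Koiso80,Koiso82,Koiso83}, rigidity of
a simply connected irreducible symmetric space of compact type is in question
only for
\[
\SU(n),\quad \SU(n)/\SO(n),\quad \SU(2n)/\Sp(n)\quad(n\geq3),
\qquad \mathrm{E}_6/\mathrm{F}_4,
\]
and the complex Grassmannians of rank at least two, because the other spaces
have no infinitesimal Einstein deformations. The first obstruction to
integrating such a deformation is a cubic form $\Psi$, also due to Koiso. It
is zero on $\mathrm{E}_6/\mathrm{F}_4$. It was shown to be nonzero on $\SU(n)$
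in \cite{BHMW} and on the Grassmannians in \cite{SS}. Hall, Schwahn and
Semmelmann settled the two remaining families as follows.

\begin{thm}[\cite{HSS}, Thm.~1.1]
\label{thm:main}
Let $g$ be the symmetric metric on $M=G/K=\SU(n)/\SO(n)$ or $\SU(2n)/\Sp(n)$,
where $n\geq3$. Write $G=\SU(m)$, and identify the space $\varepsilon(g)$ of
infinitesimal Einstein deformations $G$-equivariantly with $\g=\su(m)$.
\begin{enumerate}[\upshape(i)]
\item An element of $\varepsilon(g)$ is integrable to second order if and only
if it lies in
\[\quadric=\left\{Z\in\g\,\middle|\,Z^2=\frac{\tr(Z^2)}{m}I_m\right\}.\]
\item For odd $n$, no nonzero infinitesimal Einstein deformation of
$\SU(n)/\SO(n)$ is integrable to second order, and $g$ is rigid.
\end{enumerate}
\end{thm}

Up to scale, $\su(m)$ carries only one invariant cubic form $P$, so the
difficulty lies in showing that $\Psi\neq0$. In \cite[\S4--5]{HSS} the
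integrand of $\Psi$ is split into five polynomials on $\g$. Their projections
to $\R P$ are then worked out as rational functions of $n$ by means of Casimir
and sandwich operators. We know of no other proof in the literature.

In this article we replace that calculation by an inequality. The deformations
have the form $h_Z=\sigma(\tilde Z,\cdot,\cdot)$, where $\tilde Z$ is a
Killing field and $\sigma$ is the parallel cubic form obtained by restricting
$P$ to the tangent space. Let $\sigma_X$ be the symmetric endomorphism
corresponding to $\sigma(X,\cdot,\cdot)$. By invariance,
$\tr(\sigma_X^2)=c|X|^2$ and $\tr(\sigma_X^3)=\kappa\,\sigma(X,X,X)$ for some
constants $c>0$ and $\kappa$. We show in Section~\ref{sec:second} that
\begin{equation}
\label{eq:key}
\Psi(h_Z)=-(3c-2\kappa)\,E\int_M\sigma(\tilde Z,\tilde Z,\tilde Z)\,\vol_g,
\end{equation}
where $E>0$ is the Einstein constant. The factor $3c-2\kappa$ is positive,
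because $c-\kappa$ is a sum of squares. The integral is a nonzero cubic form
in $Z$, because its inner product with $P$ is $\Vol(M)|\sigma|^2$. Hence
$\Psi\neq0$.

Apart from textbook Riemannian geometry we rely on three results of Koiso,
stated in Propositions~\ref{koiso} and \ref{koisodim}. None of them concerns
the value of $\Psi$. No result of \cite{HSS} is used, and \eqref{eq:key} is
derived directly from the definition of the Ricci tensor.

Several ingredients come from earlier work. The tensors $h_Z$ were introduced
by Gasqui and Goldschmidt \cite{GG}. The identity which says that they are
Killing tensors appears in \cite[\S2.2]{BHMW}, and in algebraic form it
relates two of the five polynomials in \cite[\S5.3]{HSS}; Eastwood and
Leistner \cite{EL} also construct Killing tensors from a parallel cubic form.
The reduction to $\Psi\neq0$ by invariant theory and the variety $\quadric$
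are found in \cite{BHMW,SS}. The idea of testing an average over $G$ against
$P$ is taken from \cite[\S4.2]{HSS}. For $\SU(2n)/\Sp(n)$, the nonvanishing of
$\Psi$ can also be extracted from scalar curvature computations for
$\SU(2n-1)$-invariant metrics \cite{BWZ,LW}, but $\SU(n)/\SO(n)$ has no such
smaller transitive group. Our contribution is the formula \eqref{eq:key} and
the observation that signs alone finish the proof.

\subsection{Infinitesimal Einstein deformations and Koiso's obstruction}

Let $(M^d,g)$ be a closed manifold with $\Ric_g=Eg$. We denote by $\delta$ the
divergence and by $\Delta_L$ the Lichnerowicz Laplacian. Primes denote
derivatives with respect to the metric; in particular \cite[Thm.~1.174]{besse}
\begin{equation}
\label{eq:ricprime}
\Ric_g'(k)=\tfrac12\Delta_Lk-\delta^\ast\delta k-\tfrac12\nabla^2\tr k.
\end{equation}
A metric $\bar g$ is Einstein if and only if
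\[
\Eop(\bar g):=\Ric_{\bar g}-\lambda(\bar g)\bar g=0,\qquad\text{where}\quad
\lambda(\bar g):=\frac{\int_M\scal_{\bar g}\,\vol_{\bar g}}{d\cdot\Vol(M,\bar g)}.
\]

\begin{defn}
The space $\varepsilon(g)$ of \emph{infinitesimal Einstein deformations}
consists of the symmetric $2$-tensors $h$ with $\tr h=0$, $\delta h=0$ and
$\Delta_Lh=2Eh$. Such an $h$ is \emph{integrable to second order} if
$\Eop(g_t)=O(t^3)$ for some curve of metrics $g_t=g+th+O(t^2)$ of constant
volume. \emph{Koiso's obstruction} is the cubic form
\[\Psi(h):=2\Ltwo{\Eop_g''(h,h)}{h},\qquad h\in\varepsilon(g).\]
\end{defn}

Throughout, a cubic form and its polarization are denoted by the same letter,
so that $\Psi(h)=\Psi(h,h,h)$. Let $\pi$ be the $L^2$-orthogonal projection
onto $\varepsilon(g)$. From \eqref{eq:ricprime}, together with $\pi(g)=0$ and
the fact that $\lambda_g'$ vanishes on trace-free tensors, we get
\begin{equation}
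\label{eq:pi}
\pi\circ\Eop_g'=0,\qquad\text{and}\qquad
\pi\Eop_g''(h,h)=\pi\Ric_g''(h,h)\quad\text{for }h\in\varepsilon(g).
\end{equation}

\begin{prop}[Koiso]
\label{koiso}
Let $(M,g)$ be a closed Einstein manifold.
\begin{enumerate}[\upshape(i)]
\item {\upshape\cite[Lem.~4.7]{Koiso82}} An element $h\in\varepsilon(g)$ is
integrable to second order if and only if $\pi\Eop_g''(h,h)=0$.
\item {\upshape\cite{Koiso83}, \cite[Thm.~12.49]{besse}} Consider Ebin's slice
at $g$ for the action of the diffeomorphism group on metrics of fixed volume.
Near $g$, the Einstein metrics in the slice lie in a finite-dimensional real
analytic submanifold $\mathcal{Z}$ with $T_g\mathcal{Z}=\varepsilon(g)$.
\end{enumerate}
\end{prop}

The next lemma is due to Nagy and Semmelmann \cite{NS}. We include the
variational proof of Kr\"oncke and Semmelmann \cite[\S3]{KS}.

\begin{lem}
\label{critical}
An element $h\in\varepsilon(g)$ is integrable to second order if and only if
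$\Psi(h,h,k)=0$ for every $k\in\varepsilon(g)$.
\end{lem}
\begin{proof}
The functional $\mathcal{F}(\bar g)=\int_M(\scal_{\bar g}-(d-2)E)\,\vol_{\bar g}$
has first variation
\[
\mathcal{F}_{\bar g}'(k)=-\int_M\big\langle T-\tfrac12(\tr_{\bar g}T)\bar g,
k\big\rangle_{\bar g}\,\vol_{\bar g},\qquad T=\Ric_{\bar g}-E\bar g,
\]
see \cite[Prop.~4.17]{besse}. For $\bar g=g+th$ we have
$T=\frac{t^2}{2}\Ric_g''(h,h)+O(t^3)$ by \eqref{eq:ricprime}. Since $k$ is
trace-free, this gives $\mathcal{F}_g'''(h,h,k)=-(\Ric_g''(h,h),k)_{L^2}$.
Third derivatives are symmetric, so \eqref{eq:pi} yields
$\Psi(h,h,k)=2(\Eop_g''(h,h),k)_{L^2}$. Now apply Proposition~\ref{koiso}~(i).
\end{proof}

\section{Invariant cubic forms}
\label{sec:algebra}

\subsection{Invariant polynomials of low degree}

Let $G/K$ be as in Theorem~\ref{thm:main}, and give $\g=\su(m)$ the inner
product $\langle X,Y\rangle=-\tr(XY)$. Write $\Herm_0(n,\A)$ for the
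trace-free Hermitian $n\times n$-matrices over $\A$, and regard quaternionic
matrices as complex matrices of twice the size. The Cartan decomposition
$\g=\kk\oplus\m$ is orthogonal, and $\m=\ii\Herm_0(n,\A)$ with $\A=\R$ for
$K=\SO(n)$ and $\A=\HH$ for $K=\Sp(n)$. Set
\[P(X,Y,W):=\ii\tr\big((XY+YX)W\big),\qquad\sigma:=P\big|_\m.\]

\begin{lem}
\label{invariants}
Every $G$-invariant cubic form on $\g$ is a multiple of $P$. On $\m$, every
$K$-invariant linear form is zero, every $K$-invariant quadratic form is a
multiple of $|X|^2$, and every $K$-invariant cubic form is a multiple of
$\sigma$. Moreover, $\sigma\neq0$.
\end{lem}
\begin{proof}
By the spectral theorem, each $X\in\m$ is $K$-conjugate to
$\ii\diag(x_1,\ldots,x_n)$, where the $x_j$ are real, have sum zero, and may
be put in any order. An invariant polynomial is therefore a symmetric
polynomial in the $x_j$, hence a polynomial in the power sums
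$p_r=\sum_jx_j^r$. As $p_1=0$, only multiples of $0$, $p_2$, $p_3$ occur in
degrees $1$, $2$, $3$. The same argument applies to $G$ acting on
$\g=\ii\Herm_0(m,\C)$. Finally, $|X|^2=\frac mnp_2$ and
$\sigma(X)=\frac{2m}{n}p_3$, and $p_3(1,1,-2,0,\ldots,0)\neq0$.
\end{proof}

\subsection{A trace inequality}

For $X\in\m$, define the symmetric endomorphism $\sigma_X$ of $\m$ by
$\langle\sigma_XY,W\rangle=\sigma(X,Y,W)$. Note that $\sigma_XY=\sigma_YX$.

\begin{lem}
\label{traces}
There are constants $c$ and $\kappa$ such that, for all $X,Y,W\in\m$,
\begin{equation}
\label{eq:traces}
\tr\sigma_X=0,\qquad\tr(\sigma_X\sigma_Y)=c\,\langle X,Y\rangle,\qquad
\tr(\sigma_X\sigma_Y\sigma_W)=\kappa\,\sigma(X,Y,W).
\end{equation}
They satisfy $c>0$ and $\kappa\leq c$. In particular, $3c-2\kappa>0$.
\end{lem}
\begin{proof}
The three traces are $K$-invariant. They are symmetric in their arguments,
since a trace is unchanged by cyclic permutation and by transposition. Thus
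Lemma~\ref{invariants} gives \eqref{eq:traces}, and $c>0$ because
$\sigma\neq0$.

Let $(e_i)$ be an orthonormal basis of $\m$ and put $\sigma_i=\sigma_{e_i}$.
For any endomorphism $B$ of $\m$,
\[
\sum_i\langle\sigma_iB\sigma_iX,Y\rangle
=\sum_i\langle B\sigma_Xe_i,\sigma_Ye_i\rangle=\tr(\sigma_YB\sigma_X).
\]
Taking $B=\Id$ and $B=\sigma_W$, we find $\sum_i\sigma_i^2=c\,\Id$ and
$\sum_i\sigma_i\sigma_W\sigma_i=\kappa\,\sigma_W$. Therefore
\[
0\leq\sum_i\big|[\sigma_i,\sigma_W]\big|^2
=2\sum_i\tr\big(\sigma_i^2\sigma_W^2-\sigma_i\sigma_W\sigma_i\sigma_W\big)
=2(c-\kappa)\,c\,|W|^2.\qedhere
\]
\end{proof}

\section{Symmetric spaces and Killing tensors}
\label{sec:killing}

We scale the metric $g$ on $M=G/K$ so that it agrees with our inner product on
$\m\cong T_oM$. The form $\sigma$ extends to a $G$-invariant tensor field on
$M$, again called $\sigma$. Like every invariant tensor field on a symmetric
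space it is parallel, and \eqref{eq:traces} holds in each tangent space. For
$Z\in\g$, let $\tilde Z_p=\frac{d}{dt}\big|_{t=0}\exp(tZ).p$ be the associated
Killing field, and put
\[h_Z:=\sigma(\tilde Z,\cdot,\cdot).\]
We identify $h_Z$ with the endomorphism field $\sigma_{\tilde Z}$. Recall that
$\nabla\tilde Z$ is skew-symmetric and that
$\nabla^\ast\nabla\tilde Z=E\tilde Z$.

The identification in the statement of Theorem~\ref{thm:main} is the following
result.

\begin{prop}[Koiso \cite{Koiso80,Koiso82}, see also \S2.2 of \cite{BHMW}]
\label{koisodim}
For $\SU(n)/\SO(n)$ and $\SU(2n)/\Sp(n)$ with $n\geq3$, the $G$-modules
$\varepsilon(g)$ and $\g$ are isomorphic.
\end{prop}

By Schur's Lemma the isomorphism is unique up to a real factor, which does not
affect the cone $\quadric$. To describe it, recall that a symmetric $2$-tensor
$h$ is a \emph{Killing tensor} if
\begin{equation}
\label{eq:killing}
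(\nabla_Xh)(Y,W)+(\nabla_Yh)(W,X)+(\nabla_Wh)(X,Y)=0.
\end{equation}

\begin{lem}[cf.~\cite{GG,BHMW}]
\label{param}
Each $h_Z$ is a Killing tensor, and $Z\mapsto h_Z$ is a $G$-equivariant
isomorphism $\g\to\varepsilon(g)$.
\end{lem}
\begin{proof}
Since $\sigma$ is parallel, $\nabla_Xh_Z=\sigma(\nabla_X\tilde Z,\cdot,\cdot)$,
and the left hand side of \eqref{eq:killing} is the Lie derivative
$(\mathcal{L}_{\tilde Z}\sigma)(X,Y,W)$. This vanishes by invariance of
$\sigma$. We have $\tr h_Z=0$ by \eqref{eq:traces}, and contracting
\eqref{eq:killing} then gives $\delta h_Z=0$. The Lichnerowicz Laplacian
commutes with contraction with a parallel tensor, and
$\Delta_L\tilde Z=\nabla^\ast\nabla\tilde Z+E\tilde Z=2E\tilde Z$. Hence
$h_Z\in\varepsilon(g)$. The map $Z\mapsto h_Z$ is equivariant and nonzero, so
it is injective because $\g$ is simple. It is onto by
Proposition~\ref{koisodim}.
\end{proof}

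\section{Integrability to second order}
\label{sec:second}

In this section, indices refer to a local $g$-orthonormal frame $(e_i)$, and
repeated indices are summed.

\subsection{The obstruction integral of a Killing tensor}

\begin{lem}
\label{psikilling}
Let $(M,g)$ be any closed Einstein manifold. If $h\in\varepsilon(g)$ is a
Killing tensor, then
\[
\Psi(h)=\int_M(4\beta-6\alpha)\,\vol_g,\qquad\text{where}\quad
\alpha=h_{ij}\tr(\nabla_ih\,\nabla_jh),\quad
\beta=\tr(h\,\nabla_kh\,\nabla_kh).
\]
\end{lem}
\begin{proof}
Let $\nabla+C$ be the Levi-Civita connection of $g_t=g+th$. By
\eqref{eq:killing},
\[
C_{ij}^k=\frac t2\,g_t^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij})
=-t\,g_t^{kl}\nabla_lh_{ij}
=-t\nabla_kh_{ij}+t^2h_{kl}\nabla_lh_{ij}+O(t^3).
\]
The two Ricci tensors are related by
\[
(\Ric_{g_t}-\Ric_g)_{ij}
=\nabla_kC_{ij}^k-\nabla_iC_{kj}^k+C_{kl}^kC_{ij}^l-C_{il}^kC_{kj}^l.
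\]
We multiply by $h_{ij}$, integrate against $\vol_g$, and take the coefficient
of $t^2$. On the left this gives $\frac14\Psi(h)$, by \eqref{eq:pi}. On the
right, $\delta h=0$ implies that the second term integrates to zero. It also
implies $C_{kl}^k=O(t^2)$, so the third term is $O(t^3)$. Integrating the
first term by parts, we obtain
\[
\tfrac14\Psi(h)=-\int_M(\alpha+\gamma)\,\vol_g,\qquad
\gamma:=h_{ij}\nabla_kh_{il}\nabla_lh_{jk}.
\]
It remains to eliminate $\gamma$. Using \eqref{eq:killing} once more,
\[
\alpha=h_{ij}\nabla_ih_{kl}\nabla_jh_{kl}
=h_{ij}(\nabla_kh_{il}+\nabla_lh_{ik})(\nabla_kh_{jl}+\nabla_lh_{jk})
=2\beta+2\gamma.\qedhere
\]
\end{proof}

\subsection{The obstruction on the symmetric spaces}

We return to $M=G/K$ and prove \eqref{eq:key}.

\begin{prop}
\label{psiformula}
For $Z\in\g$, let $f_Z:=\sigma(\tilde Z,\tilde Z,\tilde Z)\in C^\infty(M)$.
Then
\[\Psi(h_Z)=-(3c-2\kappa)\,E\int_Mf_Z\,\vol_g.\]
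\end{prop}
\begin{proof}
Write $h=h_Z$ and $A=\nabla\tilde Z$, so that $\nabla_ih=\sigma_{Ae_i}$. As
$A$ is skew-symmetric,
\[
u:=\sigma(\tilde Z,Ae_k,Ae_k)=-\tr(hA^2)=h_{ij}\langle Ae_i,Ae_j\rangle.
\]
Thus \eqref{eq:traces} gives $\alpha=cu$ and $\beta=\kappa u$, and
Lemma~\ref{psikilling} becomes
\[\Psi(h)=-2(3c-2\kappa)\int_Mu\,\vol_g.\]
From $\nabla\sigma=0$ and $\nabla^\ast\nabla\tilde Z=E\tilde Z$ we get
$\nabla^\ast\nabla f_Z=3Ef_Z-6u$. Integrating this shows that
$2\int_Mu\,\vol_g=E\int_Mf_Z\,\vol_g$.
\end{proof}

In what follows, cubic forms carry the usual inner product of $3$-tensors.

\begin{kor}
\label{nonzero}
The cubic form $Z\mapsto\Psi(h_Z)$ is a negative multiple of $P$, namely
\[\Psi(h_Z)=-(3c-2\kappa)\,E\,\Vol(M)\,\frac{|\sigma|^2}{|P|^2}\,P(Z).\]
\end{kor}
\begin{proof}
Let $\hat\sigma\in\Sym^3\g^\ast$ be the pullback of $\sigma$ under the
orthogonal projection $\g\to\m$. For $x\in G$ we have
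$f_Z(xK)=\hat\sigma(x^{-1}Zx)=(x\cdot\hat\sigma)(Z)$. Hence the mean value of
$f_Z$ is $\bar\sigma(Z)$, where $\bar\sigma=\int_Gx\cdot\hat\sigma\,dx$ and
$dx$ is the Haar probability measure. By Lemma~\ref{invariants}, $\bar\sigma$
is a multiple of $P$. Since $P$ is invariant and restricts to $\sigma$ on
$\m$,
\[\langle\bar\sigma,P\rangle=\langle\hat\sigma,P\rangle=|\sigma|^2>0.\]
So $\bar\sigma=|\sigma|^2|P|^{-2}P$. The claim follows from
Proposition~\ref{psiformula} and Lemma~\ref{traces}.
\end{proof}

\section{Rigidity and the value of the obstruction}
\label{sec:rigidity}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemmas~\ref{critical} and \ref{param} and Corollary~\ref{nonzero},
$h_Z$ is integrable to second order if and only if
$P(Z,Z,Y)=2\ii\tr(Z^2Y)$ vanishes for all $Y\in\su(m)$. The complex span of
$\su(m)$ consists of all trace-free matrices. So the condition says that $Z^2$
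is a scalar matrix, that is, $Z\in\quadric$.

(ii) A nonzero $Z\in\quadric$ has eigenvalues $\pm\ii s$ for some $s>0$. Their
multiplicities agree because $\tr Z=0$, so $m$ is even. For odd $m=n$ we
therefore have $\quadric=\{0\}$, which is the first assertion.

By Proposition~\ref{koiso}~(i) and compactness of the unit sphere of
$\varepsilon(g)$, there is then a constant $b>0$ with
$\|\pi\Eop_g''(h,h)\|\geq b\|h\|^2$ for all $h\in\varepsilon(g)$. Parametrize
the manifold $\mathcal{Z}$ of Proposition~\ref{koiso}~(ii) near $g$ by
$\varphi(h)=g+h+O(\|h\|^2)$, $h\in\varepsilon(g)$. Since $\pi\circ\Eop_g'=0$,
\[\pi\Eop(\varphi(h))=\tfrac12\pi\Eop_g''(h,h)+O(\|h\|^3),\]
and this is nonzero for all small $h\neq0$. Thus $g$ is isolated among the
Einstein metrics in the slice, and so it is rigid.
\end{proof}

\begin{bem}
The argument also applies to the group $\SU(n)$, $n\geq3$, with $\m=\su(n)$
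and $\sigma=P$. Here a Killing field is the sum of a left-invariant and a
right-invariant field, generated by some $X,Y\in\su(n)$. The mean value of
$f_Z$ is $P(X)+P(Y)$, since the mixed terms average to zero. So $\Psi$ is a
nonzero multiple of $P(X)+P(Y)$, which recovers the main computation of
\cite{BHMW}.
\end{bem}

\subsection{The constant of proportionality}

The proof of Theorem~\ref{thm:main} is complete, and nothing below is needed
for it. For comparison with the literature, we evaluate the constant in
Corollary~\ref{nonzero}.

\begin{prop}
\label{value}
For the metric induced by $-\tr(XY)$,
\[
\frac{\Psi(h_Z)}{\Vol(M)}=
\begin{cases}
-\frac12n(n+4)\,P(Z)&\text{on }\SU(n)/\SO(n),\\[2pt]
-2n(n-2)\,P(Z)&\text{on }\SU(2n)/\Sp(n).
\end{cases}
\]
\end{prop}
\begin{proof}
Let $a=\dim_\R\A$ and $X=\ii x\in\m$ with $x=\diag(x_1,\ldots,x_n)$. The
operator $L(y)=xy+yx$ on $\R I\oplus\Herm_0(n,\A)$ has the eigenvalues $2x_j$,
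each once, and $x_j+x_k$ for $j<k$, each $a$ times. Its block form is
$\left(\begin{smallmatrix}0&v^\top\\v&\sigma_X\end{smallmatrix}\right)$ with
$v=2x/\sqrt m$. Computing $\tr L^2$ and $\tr L^3$ in both ways gives
\[
\big(4+a(n-2)\big)p_2=\big(c+\tfrac8m\big)\tfrac mn\,p_2,\qquad
\big(8+a(n-4)\big)p_3=\big(\kappa+\tfrac{12}m\big)\tfrac{2m}n\,p_3.
\]
With $d=\dim\m=\frac12(n-1)(an+2)$, it follows that
\[
3c-2\kappa=\frac{4(d+1)}{m},\qquad|\sigma|^2=cd=\frac{(n-2)(an+4)\,d}{m}.
\]
The same computation for $\A=\C$ and $n=m$ gives $|P|^2=2(m^2-4)(m^2-1)/m$.
The Killing form of $\g$ is $2m\tr(XY)$, so $E=m$. Now substitute into
Corollary~\ref{nonzero}.
\end{proof}

\begin{bem}
Even apart from the volume factor, these constants differ from the ones at the
end of \S5 in the December 2024 version of \cite{HSS}. The two agree once the
polynomial $R$ of \cite[\S4.2]{HSS} is halved; the missing factor appears to
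be the $\frac12$ in the inner product of $2$-forms. This does not affect the
conclusion $\Psi\neq0$ drawn there.

On $\SU(2n)/\Sp(n)$ there is an independent check. For
$Z=\ii\diag(1,\ldots,1,1-2n)$, the metrics $g_t=g(e^{th_Z}\cdot,\cdot)$ are
$\SU(2n-1)$-homogeneous and have constant volume. In our normalization, the
formula of \cite{BWZ} quoted in \cite[\S4.2]{LW} reads
\[
\scal_{g_t}=2(2n-1)\Big((n-1)(n-2)e^{-2t}+4(n-1)e^{(n-2)t}-(n-2)e^{2(n-1)t}\Big)-2n.
\]
Its third derivative at $t=0$ is $-8n^2(n-1)(n-2)(2n-1)$. By the proof of
Lemma~\ref{critical} this number must equal $-\Psi(h_Z)/(2\Vol(M))$. Since
$P(Z)=-8n(n-1)(2n-1)$, it matches Proposition~\ref{value}.
\end{bem}

\end{document}
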